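# Schedulability of Task Automata without Feedback is Undecidable on a Single Processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the schedulability problem for task automata, that is, timed automata whose edges release real-time jobs. With preemption and variable execution times, the problem is known to be undecidable if the automaton can observe completions, or if there are several processors. Krčál, Stigge and Yi left open the case of one processor and no such feedback. We prove that this case is undecidable, even for a fixed set of eight tasks and a fixed scheduler that reads only task names. We also prove decidability for priority-driven schedulers with arbitrary preemption rules, and for all definable schedulers when busy periods are bounded.

## 1. Introduction

*Task automata* use the timed automata of Alur and Dill [1] to describe when real-time jobs arrive [15, 5]. They cover periodic and sporadic arrivals as well as arrivals that depend on a control state, and they underlie the tool TIMES [2]. A scheduler inserts each arriving job into a queue, and the processor executes the job at the head. The *schedulability problem* asks whether, under a given scheduler, all jobs always meet their deadlines.

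The problem is decidable if the scheduler is non-preemptive, and also if every task has a fixed execution time [5]. Krčál and Yi [11] proved that it is undecidable when three features are combined: preemption, execution times that vary in an interval, and *feedback*, which lets the completion of a job influence later releases. Exact analyses based on timed automata have since been developed for several related models; see, for instance, [8, 20, 7].

This leaves preemption and variable execution times without feedback. Two schedulers are easy here. Under fully preemptive fixed priorities and under earliest deadline first (EDF), shortening a job never delays another one, so it suffices to consider worst-case execution times. Other schedulers exhibit *timing anomalies*, in which an early completion causes a missed deadline. In 2007, Krčál, Stigge and Yi [10] proved undecidability for systems with several processors, and stated the single-processor case as an open problem. To our knowledge it has remained open.

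In this paper we prove that the single-processor problem is undecidable. One task with a variable execution time suffices, and the scheduler need not read any numerical information. On the positive side, we prove decidability whenever waiting jobs are ordered by a priority that is fixed at their release, whatever rule governs preemption. This covers preemption thresholds, mixtures of preemptable and non-preemptable tasks, and shortest remaining time first. Finally, we show that undecidability requires unbounded busy periods.

## 2. Task Automata and Schedulers

A *task set* is a finite set $T$ in which every task $\tau$ has a best-case execution time $B_\tau$, a worst-case execution time $W_\tau$ and a relative deadline $D_\tau$. These are integers with $1\le B_\tau\le W_\tau\le D_\tau$.

A *guard* over a finite set $X$ of clocks is a conjunction of formulas $x\sim c$ with $x\in X$, $c\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$. A *task automaton* $\mathcal A$ over $T$ has finitely many locations, one of them initial, and finitely many edges. Each edge carries a guard, a set of clocks to be reset, and a label in $T\cup\{\varepsilon\}$. Edges labelled $\varepsilon$ are *silent*.

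A *state* is a location together with a valuation $X\to\mathbb R_{\ge0}$. A *run* is a finite sequence of delays and edges, with the usual semantics [1], from the initial location with all clocks zero. There are no location invariants, and a run may stop anywhere.

The non-silent edges of a run, with the times at which they are taken, form a *release sequence* $(\tau_1,r_1)\dots(\tau_n,r_n)$. We call the indices $i$ *jobs*. Job $i$ has the *deadline* $r_i+D_{\tau_i}$. A *scenario* is a release sequence together with real execution times $c_i\in[B_{\tau_i},W_{\tau_i}]$. There is no feedback: the possible release sequences do not depend on the execution times.

Released jobs that have not completed are *pending*, and they form a queue. The head of the queue is executed at rate one, and job $i$ completes when it has been executed for $c_i$ time units. A job has *started* once it has been at the head.

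A *scheduler* is a function that chooses the position at which a new job is inserted. The order of the other jobs is preserved, and insertion at the head is a preemption. The scheduler sees the task of the new job. For each position of the queue it also sees the task, the time since release, the time executed so far, and whether the job has started. It does not see the numbers $c_i$, and it has no memory of its own.

A scenario and a scheduler determine a *schedule*, which continues after the last release until the queue is empty. A completion is processed before any release at the same instant. A job *misses* if it completes after its deadline. We call $\mathcal A$ *schedulable* under a scheduler if no job misses in any scenario. This is the model of [5] without feedback, up to conventions on which our undecidability result does not depend (Remark 4.6).

**Example 2.1.** Consider three tasks in order of decreasing priority. The first has execution time $1$ and relative deadline $2$. The second has an execution time in $[1,3]$. The third has execution time $4$ and cannot be preempted. Release the second and then the third at time $0$, and the first at time $2$. If the second takes $3$ time units, the first preempts it and completes at time $3$. If it takes $1$ time unit, the third occupies the processor until time $5$, and the first misses.

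We call a relation *definable* if it is first-order definable in $(\mathbb R,+,<,\mathbb Z)$, with finite data coded by integers. The theory of this structure is decidable [19]. A scheduler is *definable* if, given $n$, one can compute a formula that defines it on queues of length $n$.

A *ranking* is a definable total preorder $\sqsubseteq$ on $T\times\mathbb R$ with two properties: it is invariant under adding the same number to both times, and $(\tau,r)\sqsubseteq(\tau,r')$ whenever $r\le r'$. For jobs we write $i\sqsubseteq j$ if $(\tau_i,r_i)\sqsubseteq(\tau_j,r_j)$, and we write $\sqsubset$ for the strict part. Smaller jobs are more urgent. A scheduler *follows* the ranking if, in every schedule, it inserts each new job $j$

- **(R1)** behind every pending job $i$ with $i\sqsubseteq j$, and
- **(R2)** ahead of every pending job $i$ with $j\sqsubset i$ that has not started.

These conditions leave the scheduler free to decide whether $j$ overtakes a less urgent job that has started.

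## 3. Main Results

Our first result answers the question of [10].

**Theorem 3.1.** *There are a set $T_0$ of eight tasks and a scheduler $\mathcal S_0$ such that it is undecidable whether a given task automaton over $T_0$ with six clocks is schedulable under $\mathcal S_0$. Only one task in $T_0$ has a variable execution time, and the decisions of $\mathcal S_0$ depend only on task names.*

By the decidability results of [5], neither preemption nor the one variable execution time can be removed. It also matters that the scheduler is given. The existence of *some* scheduler meeting all deadlines is decidable, because preemptive EDF is optimal on one processor [4].

The scheduler $\mathcal S_0$ does not follow a ranking, and this is necessary.

**Theorem 3.2.** *Given a task automaton, a ranking, and a definable scheduler that follows the ranking, schedulability is decidable.*

The theorem applies to the following common kind of scheduler. Every job has a key. The key equals the job's rank until the job starts, changes only while the job is at the head, and never increases. A new job is inserted before the first job with a strictly larger key, or at the tail if there is none. The queue then stays sorted by key, and (R1) and (R2) hold. We obtain:

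**Corollary 3.3.** *Schedulability is decidable under each of the following schedulers:*

1. *fixed priorities with preemption thresholds [18];*
2. *fixed priorities or EDF, with an arbitrary set of non-preemptable tasks;*
3. *preemptive shortest remaining worst-case execution time first.*

In the first case the key drops from the priority to the threshold when the job starts. In the second it drops to $-\infty$ when a non-preemptable job starts. In the third it is $W_\tau$ minus the time executed. Example 2.1 shows that Theorem 3.2 does not follow by substituting worst-case execution times.

We can also restrict the automaton instead of the scheduler. We say that $\mathcal A$ has *bounded busy periods* if there is a number $\ell$ with the following property. In every scenario with worst-case execution times, for every job $m$, some job $z\le m$ is released into an empty queue with $r_m-r_z\le\ell$. This holds, for instance, if there are $U<1$ and $C$ such that the worst-case work released in any interval of length $t$ is at most $Ut+C$.

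**Theorem 3.4.** *Given a task automaton with bounded busy periods and any definable scheduler, schedulability is decidable.*

We prove Theorem 3.1 in Section 4, and Theorems 3.2 and 3.4 in Section 5.

## 4. Undecidability Result

We reduce from a halting problem for two-counter machines. As in [11], preemption performs arithmetic on clock values. As in [10], completions are observed by the scheduler and not by the automaton. The automaton therefore guesses a computation, and a deadline is missed only if all its guesses were right.

On one processor this meets an obstacle. The fact that all guesses so far were right can be recorded only in the queue, so the queue must never become empty. Yet the same releases must not overload the processor when all jobs take their worst-case times. Hence the total time saved by early completions must stay bounded, however long the computation is. We overcome this by using an arbitrarily small unit for the counters, and a test that saves only an amount of time proportional to this unit.

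### 4.1. Counter Machines and Comparison Programs

A *two-counter machine* $\mathcal M$ has finitely many control states, among them $q_I$ and $q_F$. Its transitions are labelled $\mathit{inc}_i$, $\mathit{dec}_i$ or $\mathit{zero}_i$, for $i\in\{1,2\}$. A decrement requires a positive counter, and $\mathit{zero}_i$ requires counter $i$ to be zero. We say that $\mathcal M$ *halts* if it has a computation from $(q_I,0,0)$ to $(q_F,0,0)$. This property is undecidable [14].

In a *faulty computation*, $\mathit{zero}_i$ is always enabled and erases counter $i$. Suppose that a faulty computation leads from $(q_I,0,0)$ to $(q_F,n_1,n_2)$, with $I$ increments and $J$ decrements, and that it erases $E$ units in total. Then

$$I-J=n_1+n_2+E. \tag{1}$$

So if $I\le J$, it is a true computation and $\mathcal M$ halts. Letting a simulation err in one direction only, and exposing all errors by one comparison of totals, is a known technique. It is used for lossy counter machines by Mayr [13] and Schnoebelen [17], and for timed automata with a counter by Quaas [16]. Here it lets us work with inequalities alone, so that no completion has to coincide with a release.

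A *comparison program* is a finite directed graph with a start node and a different end node, which has no outgoing edges. It uses five real registers $u,v_1,v_2,g,w$. Each edge carries a *comparison*

$$a-a'\le b-b',$$

where each of $a,a',b,b'$ is a register or the constant $0$. It may also carry one of the assignments $v_i:=w$, $g:=w$ or $v_i:=u$.

An *execution* chooses $u\in(0,1)$, sets $v_1=v_2=g=u$, and follows a path from the start node. At each edge it gives $w$ an arbitrary value in $(0,1)$, evaluates the comparison, and performs the assignment. It proceeds even if the comparison is false.

An execution is *correct* if it reaches the end node and all its comparisons are true. It is *small* if, in addition, each comparison satisfies $0\le a-a'<b-b'$, and the values $b-b'$ sum to less than $1$.

**Lemma 4.1.** *From $\mathcal M$ one can compute a comparison program with the following properties. If it has a correct execution, then $\mathcal M$ halts. If $\mathcal M$ halts, then it has a small execution.*

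*Proof.* The start node is $q_I$. Replace each transition of $\mathcal M$ by a path, as follows.

| Transition | First edge | Second and third edges |
|---|---|---|
| $\mathit{inc}_i$ | $w-v_i\le u-0$; $\ v_i:=w$ | $u-0\le w-g$; $\ g:=w$ |
| $\mathit{dec}_i$ | $u-0\le v_i-w$; $\ v_i:=w$ | $g-w\le u-0$; $\ g:=w$ |
| $\mathit{zero}_i$ | $0-0\le u-0$; $\ v_i:=u$ | none |

Add an edge from $q_F$ to a new end node, with the comparison $g-u\le u-0$.

Consider a correct execution. We claim that its transitions form a faulty computation, and that after each transition

$$v_i\le(n_i+1)u \qquad\text{and}\qquad g\ge\bigl(1+2(I-J)\bigr)u.$$

Here $n_i$ is the current value of counter $i$, and $I,J$ count the operations so far. Both inequalities hold initially, and each row of the table preserves them. At a decrement we have $0<w\le v_i-u\le n_iu$, so $n_i\ge1$ and the decrement is enabled. This proves the claim. The last comparison gives $g\le2u$, and so $I\le J$. By (1), $\mathcal M$ halts.

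Conversely, take a halting computation, and let $n$ be the number of edges on the corresponding path to the end node. Put $u=1/(4n)$ and $\eta=u/(2n)$. On each edge that assigns $w$ to a register, choose $w$ so that the right side of the comparison exceeds the left side by exactly $\eta$. On the other edges choose $w=u$.

Each such assignment changes its register by $\pm u$ with an error of $\eta$, and the accumulated error is at most $n\eta=u/2$. Without the errors, every register would hold one of $u,2u,\dots,(n+1)u$. So all values lie in $[u/2,(n+2)u]\subseteq(0,1)$. The errors in $g$ are positive and $I=J$, so at the last edge $0\le g-u\le u/2<u$. Thus every comparison satisfies $0\le a-a'<b-b'\le2u$, and the right sides sum to at most $2nu=1/2$. ∎

### 4.2. Evaluating a Comparison in the Queue

The task set $T_0$ is given by the following table. Six tasks have another task as their *target*.

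| Task | $\mathsf F$ | $\mathsf Z$ | $\mathsf L$ | $\mathsf H$ | $\mathsf P$ | $\mathsf Q$ | $\mathsf R$ | $\mathsf S$ |
|---|---|---|---|---|---|---|---|---|
| Execution time | 4 | 4 | 4 | $[3,4]$ | 4 | 4 | 4 | 4 |
| Relative deadline | 60 | 8 | 60 | 60 | 60 | 60 | 60 | 60 |
| Target | none | none | $\mathsf F$ | $\mathsf L$ | $\mathsf H$ | $\mathsf L$ | $\mathsf F$ | $\mathsf P$ |

The scheduler $\mathcal S_0$ inserts a new job immediately ahead of the first pending job of its target. If there is no such job, it appends the new job at the tail. We write queues as words, with the head on the left.

A *round* with parameters $a,a',b,b'\in[0,1)$ lasts $28$ time units. It contains the following releases, with times measured from its beginning.

| Task | $\mathsf L$ | $\mathsf H$ | $\mathsf P$ | $\mathsf Q$ | $\mathsf R$ | $\mathsf F$ | $\mathsf S$ |
|---|---|---|---|---|---|---|---|
| Time | $1+b$ | $2+a$ | $6+a'$ | $9+b'$ | $10$ | $21$ | $22$ |

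A *final round* releases $\mathsf Z$ in place of $\mathsf F$. The other rounds are *ordinary*. A round *succeeds* if a job of $\mathsf P$ is pending when $\mathsf S$ is released.

A queue is *tidy* if it is empty, or if it consists of one job of $\mathsf F$ or $\mathsf S$ with at most $3$ units of work left. A tidy queue is *flagged* if it consists of a job of $\mathsf F$. The flag will record that all comparisons so far were true.

**Example 4.2.** Let $a=0.1$, $b=0.3$ and $a'=b'=0$. Let the round begin with the queue $\mathsf F$ and $3$ units of work. At time $2.1$ the queue is $\mathsf{HLF}$.

Suppose that $\mathsf H$ takes $3.8$ time units. It completes just before $\mathsf P$ is released, and $\mathsf L$ is still pending when $\mathsf Q$ is released. At time $10$ the queue is $\mathsf{QLRFP}$. Since $\mathsf P$ is last, it is still pending at time $22$, and the round succeeds.

If $\mathsf H$ takes $4$ time units, then $\mathsf P$ finds its target and is executed at once. If $\mathsf H$ takes $3.5$ time units, then $\mathsf Q$ does not find its target and is put behind $\mathsf P$. In both cases $\mathsf P$ completes before time $20$, and the round fails.

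The next two lemmas hold for every execution time of $\mathsf H$.

**Lemma 4.3.** *Let a round begin with a tidy queue.*

1. *At time $20$, at most $3$ units of work are pending. If the releases stop at any point of the round, all work is done by time $31$. If they stop before $\mathsf S$, it is done by time $27$.*
2. *An ordinary round ends with a tidy queue that contains no job from an earlier round. This queue is flagged only if the round succeeds.*

*Proof.* Let $\theta$ be the time by which all work would be done if there were no further releases. A release at time $r$ with execution time $c$ changes $\theta$ to $\max(\theta,r)+c$. Initially $\theta\le3$. After the seven releases, $\theta$ is therefore at most $7,11,15,19,23,27,31$, respectively. This gives (1).

For (2), consider the last job in the queue after $\mathsf S$ has been inserted. If the round fails, this is $\mathsf S$. If the round succeeds, it is the new $\mathsf F$, which has been behind $\mathsf P$ since its release. In both cases this job has not been executed yet. It needs $4$ time units and would complete by time $31$, so it reaches the head by time $27$. At time $28$ no other job is pending, and at most $3$ units of work are left. ∎

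**Lemma 4.4.** *If a round begins with a tidy queue and succeeds, then that queue is flagged and $a-a'\le b-b'$.*

*Proof.* The job of $\mathsf P$ is pending from its release until time $22$. Neither $\mathsf Q$ nor $\mathsf R$ is inserted behind it, since such a job would still need $4$ time units at time $20$, contrary to Lemma 4.3(1). In particular, neither is appended at the tail, so both find their targets.

Thus a job of $\mathsf F$ is pending at time $10$. It must have been present when the round began, so the initial queue is flagged. The queue becomes $\mathsf{LF}$ at time $1+b$. Less than $2$ time units later, at time $2+a$, it becomes $\mathsf{HLF}$.

Let $c$ be the execution time of $\mathsf H$. If $\mathsf H$ were pending at the release of $\mathsf P$, the queue would become $\mathsf{PHLF}$, and $\mathsf Q$ would later be inserted behind $\mathsf P$. Hence

$$2+a+c\le6+a'.$$

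So $\mathsf P$ is appended, and $\mathsf H$ is the only job that delays $\mathsf L$ before $\mathsf Q$ is released. Since $\mathsf Q$ finds its target,

$$9+b'\le1+b+4+c.$$

Together these inequalities give $a-a'\le4-c\le b-b'$. ∎

**Lemma 4.5.** *Let a round begin with a flagged queue and $\rho$ units of work. Suppose that $0\le a-a'<b-b'$ and $\rho-(b-b')>2$. Then, for a suitable execution time of $\mathsf H$, the following hold.*

1. *If the round is ordinary, it ends with a flagged queue and more than $\rho-(b-b')$ units of work.*
2. *If the round is final, $\mathsf Z$ misses.*

*Proof.* Choose $\delta$ with $a-a'<\delta<b-b'$. Then $0<\delta<1$. Let $\mathsf H$ take $4-\delta$ time units, and put $\rho'=\rho-\delta\in(2,3]$.

Since $\rho>2$, the queue becomes $\mathsf{LF}$ and then $\mathsf{HLF}$. The job of $\mathsf H$ completes at time $6+a-\delta<6+a'$, so the release of $\mathsf P$ gives $\mathsf{LFP}$. The job of $\mathsf L$ would complete at time $9+b-\delta>9+b'$, so the release of $\mathsf Q$ gives $\mathsf{QLFP}$. The release of $\mathsf R$ gives $\mathsf{QLRFP}$.

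The processor has been busy since time $0$, and the total work so far is $20+\rho'$. Hence $\mathsf P$ starts at time $16+\rho'\le19$ and would complete at time $20+\rho'>22$. So $\mathsf S$ is inserted ahead of $\mathsf P$, and the job released at time $21$ is last. Without further releases, this job starts at time $24+\rho'$ and completes at time $28+\rho'$.

If it is $\mathsf F$, it is alone at time $28$ with $\rho'$ units left. If it is $\mathsf Z$, it completes after time $30$, while its deadline is $29$. ∎

### 4.3. The Reduction

We turn the program of Lemma 4.1 into a task automaton $\mathcal A$. After an initial period of $28$ time units, $\mathcal A$ spends one round on each edge of an execution. The parameters of the round are the current values of the four operands of the comparison. The edge into the end node gets a final round, after which $\mathcal A$ stops.

Registers are stored in clocks that are reset periodically, as in the wrapping construction of [9]. A clock $x_0$ is reset whenever $x_0=28$, and so shows the time within the round. Each register $y$ has a clock $x_y$ and a slot $e_y$, where

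$$e_u=11,\qquad e_{v_1}=12,\qquad e_{v_2}=13,\qquad e_g=14,\qquad e_w=15.$$

In each round, and in the initial period, $x_y$ is reset exactly once. The reset happens at time $e_y+y$, where $y$ denotes the value for the next round. In that next round, until $x_y$ is reset again, the time equals $t+y$ exactly when

$$x_y=28-e_y+t. \tag{2}$$

The releases of $\mathsf L,\mathsf H,\mathsf P,\mathsf Q$ precede all slots. They are guarded by (2), or by $x_0=t$ if the operand is $0$. The other releases are guarded by $x_0=10$, $x_0=21$ and $x_0=22$. The clock $x_y$ is reset on a silent edge with one of the following guards.

| Effect | Guard |
|---|---|
| keep the value of $y$ | $x_y=28$ |
| $y:=w$ | $x_w=13+e_y$ |
| $y:=u$ | $x_u=e_y-11$ |
| choose any value in $(0,1)$ | $e_y<x_0<e_y+1$ |

The second guard is an instance of (2), since $x_w$ is reset last. The third is correct because $x_u$ is reset first. In every round, $w$ gets a new value, the assignment of the program edge is performed, and the other registers are kept.

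The events of a round occur in a fixed order. So each program edge becomes a simple path in $\mathcal A$, which ends with the silent edge that resets $x_0$. If a run lets the time for an edge pass, it cannot continue.

In the initial period, $\mathcal A$ chooses $u$, copies it to $v_1,v_2,g$, and chooses $w$. Its only release is a job of $\mathsf F$ at time $27$. The first round thus begins with a flagged queue and $3$ units of work. The automaton has six clocks. Each of its runs follows a prefix of an execution of the program, and every execution is followed by some run.

*Proof of Theorem 3.1.* We show that $\mathcal M$ halts if, and only if, $\mathcal A$ is not schedulable under $\mathcal S_0$.

Suppose that $\mathcal M$ halts, and take the run that follows a small execution. The values $b-b'$ sum to less than $1$. By induction and Lemma 4.5(1), we can choose the execution times so that every round begins flagged with $\rho-(b-b')>2$. By Lemma 4.5(2), $\mathsf Z$ misses.

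Conversely, consider any scenario. By Lemma 4.3(2), every round begins with a tidy queue. We first show that only $\mathsf Z$ can miss. Measure time from the beginning of the round, or initial period, in which a job is released. If the next round is ordinary and all its releases take place, the job completes by time $56$, by Lemma 4.3(2). Otherwise the releases stop no later than in the next round, and the job completes by time $28+31<60$, by Lemma 4.3(1).

Now suppose that $\mathsf Z$ misses. If $\mathsf S$ were not released in the final round, or were appended behind $\mathsf Z$, then $\mathsf Z$ would complete by time $27$, by Lemma 4.3(1). So the final round succeeds. By Lemma 4.4, its comparison is true and it begins flagged. By Lemma 4.3(2), the preceding round, if there is one, succeeds too. Continuing backwards, all comparisons are true. The execution is correct, and $\mathcal M$ halts by Lemma 4.1. ∎

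**Remark 4.6.** The reduction is insensitive to several conventions that differ between presentations of task automata.

- A completion and a release at the same instant may be processed in either order, even nondeterministically. Lemmas 4.3 and 4.4 use only weak inequalities at such instants, and the scenario of Lemma 4.5 contains no such instant. No two releases are simultaneous.
- No job is inserted ahead of a job of its own task. Jobs of $\mathsf F$ are always appended. The only other job that can remain from the previous round is one of $\mathsf S$. It is not a target, so it stays at the head and completes by time $3$.
- Tasks may label locations instead of edges, since every releasing edge leads to a location with no other incoming edge.

**Remark 4.7.** Worst-case response times cannot be approximated within any constant factor $k\in\mathbb N$. In the final round, replace $\mathsf S$ by a new task with target $\mathsf P$ and execution time $6k$. If $\mathcal M$ does not halt, $\mathsf Z$ always completes within $6$ time units of its release. If $\mathcal M$ halts, it can take more than $6k$.

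## 5. Decidability Results

In the reduction, the order of the queue carries information over arbitrarily long times. We now show that under the hypotheses of Theorems 3.2 and 3.4, the distant past affects the queue only through the amount of pending work. Fix a task automaton $\mathcal A$ with $p$ tasks, and let $D$ be the largest relative deadline.

### 5.1. Backlogs

The *backlog* $\beta_i$ is the work pending just before job $i$ is inserted. It does not depend on the scheduler, since

$$\beta_1=0,\qquad \beta_{i+1}=\max\bigl(0,\ \beta_i+c_i-(r_{i+1}-r_i)\bigr). \tag{3}$$

This is Lindley's recursion [12]. For a given release sequence, let $\beta_i^-$ and $\beta_i^+$ be the backlogs under best-case and worst-case execution times. We call $\mathcal A$ *overloaded* if $\beta_i^++W_{\tau_i}>D$ for some job $i$ of some release sequence.

**Lemma 5.1.**

1. *For a fixed release sequence, the possible values of $\beta_i$ form the interval $[\beta_i^-,\beta_i^+]$.*
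2. *If $\mathcal A$ is overloaded, it is not schedulable under any scheduler.*
3. *If $\mathcal A$ is not overloaded, every closed interval of length $t$ contains at most $t+D$ releases.*

*Proof.* By (3), $\beta_i$ is a continuous and monotone function of $(c_1,\dots,c_{i-1})$, which ranges over a product of intervals. This gives the first claim.

For the second, stop the run after job $i$ and use worst-case execution times. Some job then completes after $r_i+D$, and no deadline is later than that.

For the third, let the jobs $i,\dots,j$ be released within $t$ time units. Then (3) gives $D\ge\beta_j^++W_{\tau_j}\ge(j-i+1)-t$. ∎

We use a theorem of Comon and Jurski [3]; see [6] for another proof. It states that for any timed automaton and locations $l,l'$, the set of pairs of valuations $(\nu,\nu')$ such that $(l',\nu')$ is reachable from $(l,\nu)$ is effectively definable in $(\mathbb R,+,<,\mathbb Z)$.

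The *snapshot* of a job $z$ in a run consists of:

- the task $\tau_z$, and the state of $\mathcal A$ just after the release of $z$;
- the numbers $\beta_z^-$ and $\beta_z^+$;
- for each task, the time since its last job before $z$ was released, or a mark that there is no such job;
- the number $r_z-r_i$, where $i\le z$ is the last job with $\beta_i^+=0$.

**Lemma 5.2.** *It is decidable whether $\mathcal A$ is overloaded. If it is not, the set of all snapshots is effectively definable. For every $K$, the relation "from this state, $\mathcal A$ can produce this sequence of at most $K$ releases" is effectively definable.*

*Proof.* We extend $\mathcal A$ to a timed automaton that tracks the worst-case backlog. It keeps an integer $k\in\{0,\dots,D\}$ in its location and has a new clock $x$. The pair $(k,x)$ is *normal* if $k=0$ or $x<1$. A normal pair represents the backlog $0$ if $k=0$, and $k-x$ otherwise.

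When $k>0$ and $x=1$, a silent edge decrements $k$ and resets $x$. A release of $\tau$ requires a normal pair. It resets $x$ if $k=0$, and it adds $W_\tau$ to $k$. If the result exceeds $D$, it leads to a new location instead. Since $k$ is the backlog rounded up, this happens exactly when the new backlog exceeds $D$.

A run that skips a decrement never has a normal pair again. So normal pairs always represent the true backlog, and every run of $\mathcal A$ can be followed until it first overloads. Thus $\mathcal A$ is overloaded exactly when the new location is reachable, which is decidable [1].

Track the best-case backlog in the same way. For each task, add a clock that is reset at its releases, and a bit recording whether there has been one. Add a clock that is reset at each release with worst-case backlog zero. Snapshots can be read off the reachable states of this automaton in which a releasing edge is enabled. They are therefore definable by [3].

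For the last claim, add to $\mathcal A$ a clock that is never reset, and apply [3] to the automaton consisting of the silent edges. Then compose the resulting relation with a releasing edge, at most $K$ times. ∎

We also note that under a definable scheduler, the schedule of a bounded number of jobs is effectively definable from the initial queue, the releases and the execution times. Such a schedule has boundedly many insertions and completions, and between them all quantities change linearly.

### 5.2. Proof of Theorem 3.2

Let the scheduler follow $\sqsubseteq$. By Lemmas 5.1 and 5.2, we may assume that $\mathcal A$ is not overloaded.

Call a job $z$ a *barrier* if $i\sqsubseteq z$ for every job $i<z$ with $r_i\ge r_z-D$. Rankings are monotone within each task, so it suffices to test the last earlier job of each task. Being a barrier is thus a definable property of the snapshot of $z$.

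Suppose we are given a job $z$, a number $\beta\ge0$, and the execution times of $z$ and all later jobs. Let $s$ be the least $t\ge r_z$ such that

$$\beta+\sum\{\,c_j : j>z,\ j\sqsubset z,\ r_j<t\,\}\ \le\ t-r_z. \tag{4}$$

The least such $t$ exists, because the left side is a bounded, non-decreasing, left-continuous step function.

The *restart from $(z,\beta)$* is the following schedule. It begins at time $s$. Its queue consists of $z$, followed by the jobs $j>z$ with $r_j<s$ and $z\sqsubseteq j$, sorted by rank and then by index. None of these jobs has been executed, and only $z$ has started. The jobs $j>z$ with $r_j\ge s$ are then inserted by the scheduler as usual.

**Lemma 5.3.** *Let $z$ be a barrier in some scenario. Suppose that no job released before $r_z-D$ is pending when $z$ is released. Then $z$ starts at time $s$, and from then on the schedule coincides with the restart from $(z,\beta_z)$.*

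*Proof.* Every job $i$ that is pending when $z$ is released satisfies $i\sqsubseteq z$. By (R1), $z$ is appended, with $\beta_z$ units of work ahead of it.

Until $z$ starts, (R1) and (R2) put a later job $j$ ahead of $z$ exactly when $j\sqsubset z$. During this period the work ahead of $z$ at time $t$, before the releases at $t$, is the left side of (4) minus the right side. So $z$ starts at time $s$, before any later job with release time $s$ is inserted.

The jobs behind $z$ at that moment are the $j>z$ with $r_j<s$ and $z\sqsubseteq j$. None of them has started. By (R1) and (R2), they are sorted by rank and then by index. ∎

**Lemma 5.4.** *The automaton $\mathcal A$ is not schedulable if, and only if, there exist*

- *a run with a barrier $z$ that is followed by at most $(p+3)D$ releases,*
- *a number $\beta\in[\beta_z^-,\beta_z^+]$, and*
- *execution times for $z$ and the later jobs,*

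*such that some job misses in the restart from $(z,\beta)$.*

*Proof.* Suppose that these objects exist. By Lemma 5.1(1), we can choose the execution times of the earlier jobs so that $\beta_z=\beta$. If a job released before $r_z-D$ is pending when $z$ is released, then this job misses. Otherwise Lemma 5.3 applies, and the miss in the restart is a miss in the schedule.

Conversely, take a scenario with a miss. Among the jobs that miss, let $m$ have the earliest deadline $d$. Stop the run after its last release at a time at most $d$. The schedule up to time $d$ is unchanged, so $m$ still misses. A job released no later than $r_m-D$ has a deadline at most $r_m<d$. Hence

$$\text{every job } i \text{ with } r_i\le r_m-D \text{ completes by time } r_i+D. \tag{5}$$

Let $j$ be the first job with $r_j\ge r_m-2D$. Then $j\le m$. We distinguish two cases.

*Case 1: $r_j>r_m-D$.* All jobs before $j$ are released before $r_m-2D<r_j-D$. So $j$ is a barrier, and $\beta_j=0$ by (5). Put $z=j$. Then $s=r_z$, and $m$ takes part in the restart.

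*Case 2: $r_j\le r_m-D$.* Put $j_0=j$. As long as $j_k$ is not a barrier, choose an earlier job $j_{k+1}$, released at most $D$ time units before $j_k$, with $j_k\sqsubset j_{k+1}$. Along this sequence the ranks strictly increase and the release times do not increase. By the monotonicity of rankings, no task occurs twice. After at most $p-1$ steps we therefore reach a barrier $z$, and

$$r_m-(p+1)D\le r_z\le r_m-D.$$

By (5), $z$ completes by time $r_m$, so it starts before $m$ is released.

In both cases (5) gives the hypothesis of Lemma 5.3. So $m$ takes part in the restart from $(z,\beta_z)$ and misses there. All releases from $z$ on lie in $[r_z,d]$, an interval of length at most $(p+2)D$. By Lemma 5.1(3), there are at most $(p+3)D$ of them. ∎

The condition in Lemma 5.4 depends only on the snapshot of $z$, the number $\beta$, and boundedly many later releases and execution times. By Lemma 5.2 and the observation after it, we can express the condition as a sentence over $(\mathbb R,+,<,\mathbb Z)$ and decide it. This proves Theorem 3.2. ∎

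### 5.3. Proof of Theorem 3.4

We may again assume that $\mathcal A$ is not overloaded. Busy periods are bounded by $\ell$ exactly when the last component of every snapshot is at most $\ell$. By Lemma 5.2, we can decide whether such an $\ell$ exists, and find one in $\mathbb N$.

Suppose that a job $m$ misses in some scenario, and discard the releases after its deadline. There is a job $z\le m$ with $\beta_z^+=0$ and $r_m-r_z\le\ell$. Since $\beta_z\le\beta_z^+$, the queue is empty when $z$ is released. The schedule from then on is thus the schedule of $z$ and the later jobs alone. These jobs are released within $\ell+D$ time units, so there are at most $\ell+2D$ of them.

Conversely, if $\beta_z^+=0$, then any miss in the schedule of $z$ and the later jobs alone is a miss in the full schedule.

So $\mathcal A$ is not schedulable exactly when some snapshot with $\beta_z^+=0$ has a continuation of at most $\ell+2D$ releases that, for some execution times, produces a miss from the empty queue. This condition is effectively definable, and hence decidable. ∎

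## 6. Conclusion and Open Problems

Neither feedback nor a second processor is needed to make schedulability of task automata undecidable. The order of a single queue can check comparisons between clock values and remember their outcome indefinitely. Ordering the waiting jobs by a ranking destroys this memory, even with arbitrary preemption rules, and so does bounding the busy periods.

Three questions remain. We have not minimised the number of clocks in Theorem 3.1. We have not determined the complexity of the problem in Theorem 3.2. Finally, least laxity first need not satisfy (R1), because a job loses urgency relative to the others while it runs. For automata with unbounded busy periods, our results do not settle this scheduler.
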